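\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{The Height of Mallows Trees to Constant Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mallows tree $T_{n,q}$ is the binary search tree of a random permutation of $\{1,\dots,n\}$ weighted by $q$ to the power of its number of inversions. Addario-Berry and Corsini proved that for $q\in[0,1]$ its height is $(1+o(1))(n(1-q)+c^*\log n)$, where $c^*=4.311\ldots$.

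We show that, uniformly in $n$ and $q$, the height equals a $\textsc{Binomial}(n,1-q)$ variable, plus $c^*\log m-\frac{3}{2\log(c^*/2)}\log(1+\log m)$ with $m=\min(n,(1-q)^{-1})$, plus an error with exponential tails. Its variance is $nq(1-q)+O(1)$, and it satisfies a central limit theorem if and only if $nq(1-q)\to\infty$. In the window $n(1-q)\to\beta<\infty$ we identify its asymptotic law, which is different for each $\beta$. We also prove that the height is stochastically decreasing in $q$. These results answer several questions of Addario-Berry and Corsini.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We identify the nodes of the infinite binary tree $T_\infty$ with the finite words on $\{\overline0,\overline1\}$. The root is $\varnothing$, the left and right children of $v$ are $v\overline0$ and $v\overline1$, and the depth of $v$ is its length $|v|$. The height $h(T)$ of a finite binary tree $T$ is the largest depth of one of its nodes, and $h(\emptyset)=-1$. The \emph{binary search tree} of a sequence of distinct numbers has the first term at its root. Its left and right subtrees are the binary search trees of the subsequences of smaller and of larger terms.

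For $q\in[0,1]$, choose a permutation $\sigma$ of $\{1,\dots,n\}$ with probability proportional to $q^{\mathrm{Inv}(\sigma)}$, where $\mathrm{Inv}(\sigma)=\#\{i<j:\sigma(i)>\sigma(j)\}$. The binary search tree of $(\sigma(1),\dots,\sigma(n))$ is the \emph{Mallows tree} $T_{n,q}$. The tree $T_{n,1}$ is the classical random binary search tree. Values $q>1$ give mirror images of these trees and need no separate treatment.

Let $c^*=4.311\ldots$ be the root of $c\log(2e/c)=1$ in $[2,\infty)$, and let $\theta=\log(c^*/2)=1-1/c^*$. The main theorem of Addario-Berry and Corsini~\cite{ABC} is that, for every sequence $(q_n)$ in $[0,1]$,
\begin{equation}\label{eq:ABC}
\frac{h(T_{n,q_n})}{n(1-q_n)+c^*\log n}\longrightarrow1
\end{equation}
in probability and with all moments. Our first result locates the height up to an additive term of constant order. Set
\[
a(x)=c^*\log x-\frac{3}{2\theta}\log(1+\log x)\quad(x\ge1),\qquad a_{n,q}=a\Big(n\wedge\frac1{1-q}\Big),
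\]
and write $B_{n,q}$ for a $\textsc{Binomial}(n,1-q)$ random variable.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $q\in[0,1]$, one can couple $T_{n,q}$ and $B_{n,q}$ so that
\[
\p\big(|h(T_{n,q})-B_{n,q}-a_{n,q}|\ge x\big)\le Ce^{-cx}\qquad\text{for all }x\ge0.
\]
Moreover,
\[
\big|\E[h(T_{n,q})]-n(1-q)-a_{n,q}\big|\le C\qquad\text{and}\qquad\big|\mathrm{Var}[h(T_{n,q})]-nq(1-q)\big|\le C.
\]
\end{thm}

This contains \eqref{eq:ABC}, because $a_{n,q}=c^*\log n+o(n(1-q)+\log n)$ uniformly in $q$.

In~\cite{ABC} a central limit theorem is proved when $n(1-q_n)/\log n\to\infty$ and $nq_n\to\infty$. The authors ask whether the first condition is needed, and where Gaussian fluctuations give way to bounded ones. The next theorem gives the exact condition, with a rate and in local form.

\begin{thm}\label{thm:CLT}
There is an absolute constant $C$ such that, for all $n\ge1$ and $q\in(0,1)$, the variable $H=h(T_{n,q})-\lfloor a_{n,q}\rfloor$ satisfies
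\[
\tv(H,B_{n,q})\le\frac{C}{\sqrt{nq(1-q)}}\qquad\text{and}\qquad\sup_{k\in\Z}\big|\p(H=k)-\p(B_{n,q}=k)\big|\le\frac{C}{nq(1-q)}.
\]
In particular, if $nq_n(1-q_n)\to\infty$, then
\[
\frac{h(T_{n,q_n})-n(1-q_n)-a_{n,q_n}}{\sqrt{nq_n(1-q_n)}}\overset{d}{\longrightarrow}\textsc{Normal}(0,1).
\]
If $nq_n(1-q_n)\not\to\infty$, then no centring and scaling of $h(T_{n,q_n})$ converges to $\textsc{Normal}(0,1)$.
\end{thm}

After passing to a subsequence, two cases remain. If $nq_n$ has a finite limit, then $n-1-h(T_{n,q_n})$ is asymptotically Poisson \cite[Theorem~1.4]{ABC}. The other case is $n(1-q_n)\to\beta\in[0,\infty)$, which we call the \emph{critical window}.

To describe it, let $(U_v)_{v\in T_\infty}$ be independent $\textsc{Uniform}([0,1])$ variables. Set $P_\varnothing=1$, $P_{v\overline0}=P_vU_v$, $P_{v\overline1}=P_v(1-U_v)$ and $V_v=-\theta(|v|+c^*\log P_v)$. Let $w_b(u)=be^{-bu}/(1-e^{-b})$ for $b>0$, let $w_0\equiv1$, and define
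\begin{equation}\label{eq:DLambda}
D=\lim_{K\to\infty}\sum_{|v|=K}V_ve^{-V_v},\qquad\Lambda_\beta=\lim_{K\to\infty}\prod_{|v|<K}w_{\beta P_v}(U_v).
\end{equation}
The variable $D$ is the limit of a classical derivative martingale, and $0<D<\infty$ almost surely. We shall see that the second limit exists almost surely and in $L_2$, and that $\E[\Lambda_\beta]=1$.

\begin{thm}\label{thm:window}
There is a constant $C_*>0$ such that the following holds. If $n(1-q_n)\to\beta\in[0,\infty)$, then
\[
\sup_{k\in\Z}\Big|\p\big(h(T_{n,q_n})\le k\big)-F_\beta\big(k-a(n)\big)\Big|\longrightarrow0,\qquad\text{where }F_\beta(x)=\E\Big[\Lambda_\beta\exp\big(-C_*De^{-\theta x}\big)\Big].
\]
For every $x\in\R$, the map $\beta\mapsto F_\beta(x)$ is continuous and strictly decreasing.
\end{thm}

We can also describe the bounded terms of Theorem~\ref{thm:main} up to $o(1)$. Write $\kappa_j$ for the $j$-th cumulant, so that $\kappa_1$ is the mean and $\kappa_2$ the variance, and let
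\[
\varepsilon_j(n,q)=\kappa_j\big(h(T_{n,q})-a_{n,q}\big)-\kappa_j(B_{n,q}).
\]

\begin{thm}\label{thm:cumulants}
There is an absolute constant $C$ with $|\varepsilon_j(n,q)|\le j!\,C^j$ for all $j,n\ge1$ and $q\in[0,1]$. For each $j$ there are a continuous function $\gamma_j$ on $[0,1)$ and continuous $1$-periodic functions $\omega_{j,\beta}$, $\beta\in[0,\infty]$, such that
\[
\varepsilon_j(n,q_n)=\begin{cases}\gamma_j(q)+o(1)&\text{if }q_n\to q<1,\\ \omega_{j,\beta}(a_{n,q_n})+o(1)&\text{if }q_n\to1\text{ and }n(1-q_n)\to\beta.\end{cases}
\]
\end{thm}

The last theorem is not asymptotic. It was suggested in \cite[Section~6]{ABC} on the basis of computations for small $n$.

\begin{thm}\label{thm:mono}
For all $n\ge0$, $k\in\Z$ and $0\le q\le q'\le1$, we have $\p(h(T_{n,q})\le k)\le\p(h(T_{n,q'})\le k)$.
\end{thm}

Finally, the left subtree of the root in the infinite Mallows tree is distributed as $T_{G,q}$, where the size $G$ is chosen independently with $\p(G=s)=(1-q)q^s$ for $s\ge0$ \cite[Lemma~1.10]{ABC}. It is predicted in \cite[Section~6]{ABC} that as $q\to1$ its height has bounded variance and converges along subsequences after centring. Both predictions hold.

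\begin{cor}\label{cor:left}
Let $\alpha=a(1/(1-q))$. There are absolute constants $c,C>0$ such that $\E[e^{c|h(T_{G,q})-\alpha|}]\le C$ for all $q\in(0,1)$. As $q\to1$,
\[
\sup_{k\in\Z}\Big|\p\big(h(T_{G,q})\le k\big)-\int_0^\infty e^{-\beta}F_\beta(k-\alpha-c^*\log\beta)\,d\beta\Big|\longrightarrow0.
\]
\end{cor}

After reviewing earlier work and fixing notation, we use Sections~\ref{sec:introLC}--\ref{sec:introSpine} to state the three propositions behind these results and to explain how they fit together.

\subsection{Related work}

The permutation model is due to Mallows~\cite{Mallows}, and Mallows trees were introduced by Evans, Gr\"ubel and Wakolbinger~\cite{EGW}. The closest work to ours is~\cite{ABC}. Besides the results quoted above, it shows that the height is $c^*\log n+O_\p(n(1-q_n)\vee\sqrt{\log n})$ when $n(1-q_n)=o(\log n)$. To our knowledge these were the most precise results for $q$ depending on $n$. The $q$-binary search trees of Drmota and Prodinger~\cite{DP}, built from words with geometric letters, have the same splitting rule as Mallows trees. For fixed $q<1$, that paper already gives asymptotics for the mean and variance of the height, and a Gaussian limit law. Later work treats limits of Mallows trees~\cite{Corsini}, and the first-order height of record-biased trees~\cite{CorsiniRB} and of search trees of permuton samples~\cite{CDF}.

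Much more is known when $q=1$. Devroye~\cite{Devroye} found the constant $c^*$ by comparing $T_{n,1}$ with the products $P_v$. Reed~\cite{Reed} obtained the $\log\log n$ correction, and Reed and Drmota~\cite{Drmota} each proved that the variance is bounded. Drmota also described the asymptotic law with an implicit centring. Corre~\cite{Corre} made the centring explicit, using A\"id\'ekon's theorem~\cite{Aidekon} on branching random walks. The case $q=1$ of our results is therefore not new, and Corre's theorem is an input to our proofs. Recently, Zhang~\cite{Zhang} obtained second-order asymptotics and tail bounds for split trees. There the split vectors are identically distributed, which excludes Mallows trees with $0<q<1$.

Several of our tools come from earlier work. The decomposition along the rightmost path is central to~\cite{ABC}, and the product formula of \cite[Proposition~1.11]{ABC} already shows that the length of this path is distributed as a sum of independent Bernoulli variables. Cutting off the top of a search tree and comparing the remaining subtrees with uniform ones is also the strategy of~\cite{CDF}. The use of the Cauchy--Binet formula for convolutions of log-concave sequences is classical~\cite{Karlin}. Controlling cumulants through a ratio of Laplace transforms is the idea of mod-$\phi$ convergence~\cite{FMN}.

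\subsection{Notation}

Throughout, $p=1-q$, $\lambda=-\log q$ and $[n]_q=1+q+\dots+q^{n-1}$. The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line, and $\tv$ is the total variation distance. Since $3/(2\theta)<c^*$, we have
\begin{equation}\label{eq:a}
0\le a(y)-a(x)\le c^*\log(y/x)\qquad(1\le x\le y).
\end{equation}
Also, $a(y)-a(x)\to c^*\log t$ when $x\to\infty$ and $y/x\to t\in(0,\infty)$. By extracting subsequences, a limit theorem stated for $(n,q_n)$ applies to any sequence of pairs $(n_i,q_i)$ with $n_i\to\infty$ and the same limiting behaviour. We use this without comment. Numbered results are quoted from the arXiv versions of the references.

\subsection{Splitting at the root and log-concavity}\label{sec:introLC}

We use the definition of $T_{n,q}$ only through the following recursive description.

\begin{prop}[{\cite[Section~7]{EGW}; see \cite[Proposition~1.5]{ABC}}]\label{prop:split}
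For $0\le i\le n-1$, the left subtree of the root of $T_{n,q}$ has size $i$ with probability $q^i/[n]_q$. Given this event, the left and right subtrees are independent copies of $T_{i,q}$ and $T_{n-1-i,q}$.
\end{prop}

For $k\ge-1$, let $f^q_k(n)=\p(h(T_{n,q})\le k)$. Then $f^q_k(0)=1$, $f^q_{-1}(n)=0$ for $n\ge1$, and
\begin{equation}\label{eq:rec}
f^q_{k+1}(n+1)=\frac1{[n+1]_q}\sum_{i=0}^nq^if^q_k(i)f^q_k(n-i).
\end{equation}
We call a nonnegative sequence $(f_n)_{n\ge0}$ \emph{log-concave} if its support is an interval containing $0$ and $f_n^2\ge f_{n-1}f_{n+1}$ for all $n\ge1$.

\begin{prop}\label{prop:LC}
For all $q\in(0,1]$ and $k\ge-1$, the sequence $(f^q_k(n))_{n\ge0}$ is log-concave.
\end{prop}

The sum in \eqref{eq:rec} preserves log-concavity, but division by $[n+1]_q$ works against it. In Section~\ref{sec:LC} we show that the gain always covers the loss, and we deduce Theorem~\ref{thm:mono}. Note that Proposition~\ref{prop:LC} and the inequality $f^q_k(1)\le f^q_k(0)$ also show that $h(T_{n,q})$ is stochastically nondecreasing in $n$.

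\subsection{A density with respect to random binary search trees}\label{sec:introDensity}

Here is what we need to know about the case $q=1$.

\begin{thm}[Corre~\cite{Corre}; Chauvin and Rouault~\cite{CR}]\label{thm:BST}
Almost surely, $\sum_{|v|=K}e^{-V_v}\to0$ as $K\to\infty$, and the limit $D$ in \eqref{eq:DLambda} exists and lies in $(0,\infty)$. There is $C_*>0$ such that, with $F_0(x)=\E[\exp(-C_*De^{-\theta x})]$,
\[
\sup_{k\in\Z}\big|\p(h(T_{n,1})\le k)-F_0(k-a(n))\big|\longrightarrow0.
\]
\end{thm}

The first sentence is recalled in \cite[Section~2]{CR}. The second is \cite[Theorem~2.6]{Corre}, which is phrased using the limit of the derivative martingale of the binary search tree. By \cite[Theorem~3.2]{CR}, that limit has the law of a constant multiple of $D$. Whether or not external leaves count towards the height affects only the value of $C_*$.

To pass to $q<1$ we change measure. For a tree $t$, let $s_v$ be the size of its subtree at $v$, and let $s_v=0$ if $v\notin t$. By Proposition~\ref{prop:split}, for every tree $t$ with $n$ nodes,
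\begin{equation}\label{eq:density}
\p(T_{n,q}=t)=L_q(t)\,\p(T_{n,1}=t),\qquad\text{where }L_q(t)=\prod_{v\in t}\frac{s_v\,q^{s_{v\overline0}}}{[s_v]_q}.
\end{equation}

\begin{prop}\label{prop:L2}
For all $n\ge0$ and $q\in(0,1]$, we have $\E[L_q(T_{n,1})^2]\le\exp(102\lambda^2n^2)$.
\end{prop}

The proof is an elementary induction, given in Appendix~\ref{app:L2}. In the critical window the density is thus bounded in $L_2$. Section~\ref{sec:tails} uses this to transfer tail bounds from $q=1$. Applied to subtrees, the same estimate shows that the density is nearly determined by the first few levels of the tree, which leads to Theorem~\ref{thm:window}.

\subsection{Growth along the rightmost path}\label{sec:introSpine}

For $n$ larger than $1/p$, we couple the trees of all sizes by letting them grow at the root. In the coupling of~\cite{ABC} they grow at the leaves. The advantage of growth at the root is that the deep part of the tree is built once and then left unchanged. After about $1/p$ steps, the height changes only because nodes are added to the top of the rightmost path.

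\begin{prop}\label{prop:spine}
There are absolute constants $c_0,C>0$ such that the following holds. Let $q\in(0,1)$ and $m=\lfloor1/p\rfloor$. On one probability space there are trees $T_n\overset d=T_{n,q}$ and independent $\textsc{Bernoulli}(p)$ variables $J_1,J_2,\dots$ such that, with $B_n=J_1+\dots+J_n$ and
\[
W_n=h(T_n)-B_n-a(1/p),
\]
we have:
\begin{enumerate}
\item[(i)] for each $n$, the pair $(W_n,B_n)$ is independent of $(J_k)_{k>n}$;
\item[(ii)] $W^*=\sup_{n\ge m}|W_n|$ satisfies $\E[e^{c_0W^*}]\le C$;
\item[(iii)] $\p(W_n\ne W_\ell)\le Ce^{-c_0p\ell}$ for all $n\ge\ell\ge m$.
\end{enumerate}
\end{prop}

We prove this proposition and Theorem~\ref{thm:main} in Section~\ref{sec:spine}. By (i) and (iii), the error $W_n$ is almost independent of most of the binomial sum. This gives the bounded error in the variance, and also the total variation bound. The remaining results are proved in Section~\ref{sec:limits}.

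\section{Log-concavity and monotonicity}\label{sec:LC}

\subsection{A convolution inequality}

\begin{lemma}\label{lem:conv}
Let $(f_n)_{n\ge0}$ be log-concave, let $q>0$, and set $g_n=\sum_{i=0}^nq^if_if_{n-i}$. Fix $n\ge1$ and let $r=\lfloor n/2\rfloor$. Then $f_if_{n-i}$ is nondecreasing in $i$ for $0\le i\le r$, and
\[
g_n^2-g_{n-1}g_{n+1}\ge q^n(f_rf_{n-r})^2.
\]
\end{lemma}

\begin{proof}
Set $f_{-1}=0$, and write $i'=n+1-i$ and $\Delta(k,l)=f_kf_{l-1}-f_{k-1}f_l$. By log-concavity, $\Delta(k,l)\ge0$ for $0\le k\le l$. Since $\Delta(i,i')=f_if_{n-i}-f_{i-1}f_{n-i+1}$, the first claim follows, and
\begin{equation}\label{eq:telescope}
\sum_{i=0}^r\Delta(i,i')=f_rf_{n-r}.
\end{equation}

For $s,t\in\{0,1\}$ we have $g_{n+t-s}=\sum_{k=0}^{n+1}(q^{k-s}f_{k-s})f_{n+t-k}$. The Cauchy--Binet formula for this $2\times2$ matrix gives
\[
g_n^2-g_{n-1}g_{n+1}=\sum_{0\le k<l\le n+1}q^{k+l-1}\Delta(k,l)\Delta(l',k').
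\]
All terms are nonnegative. We keep those with $(k,l)=(i,j')$ and $0\le i,j\le r$, which is allowed since $r<r'$. Thus
\[
g_n^2-g_{n-1}g_{n+1}\ge q^n\sum_{0\le i,j\le r}q^{i-j}\Delta(i,j')\Delta(j,i')\ge q^n\sum_{0\le i,j\le r}\Delta(i,j')\Delta(j,i').
\]
The second step pairs $(i,j)$ with $(j,i)$ and uses $q^{i-j}+q^{j-i}\ge2$.

Now $\Delta(k,l)$ is the determinant of the vectors $(f_k,f_{k-1})$ and $(f_l,f_{l-1})$. For $i<j\le r$ we have $i<j<j'<i'$, and the Pl\"ucker relation for four vectors in the plane gives
\[
\Delta(i,j')\Delta(j,i')=\Delta(i,i')\Delta(j,j')+\Delta(i,j)\Delta(j',i')\ge\Delta(i,i')\Delta(j,j').
\]
The resulting inequality is symmetric in $i$ and $j$, and is an equality for $i=j$. Summing it over $i,j$ and applying \eqref{eq:telescope} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LC}]
We use induction on $k$, starting from $f^q_{-1}=(1,0,0,\dots)$. Suppose that $f=f^q_k$ is log-concave, and define $g$ as in Lemma~\ref{lem:conv}. Then $f^q_{k+1}(n+1)=g_n/[n+1]_q$, so the support of $f^q_{k+1}$ is an interval containing $0$. The required inequality at index $1$ holds because $f^q_{k+1}(0)=f^q_{k+1}(1)=1$.

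Let $n\ge1$. The first claim of the lemma gives $g_n\le[n+1]_qf_rf_{n-r}$. The second claim and the identity $[n+1]_q^2-q^n=[n]_q[n+2]_q$ then give
\[
g_{n-1}g_{n+1}\le g_n^2\Big(1-\frac{q^n}{[n+1]_q^2}\Big)=g_n^2\,\frac{[n]_q[n+2]_q}{[n+1]_q^2}.
\]
This is the required inequality at index $n+1$.
\end{proof}

\subsection{Monotonicity in $q$}

For $x>y\ge0$, the function
\begin{equation}\label{eq:cosh}
t\mapsto\cosh(xt)/\cosh(yt)
\end{equation}
is strictly increasing on $[0,\infty)$, since its logarithmic derivative is $x\tanh(xt)-y\tanh(yt)$. We combine this with Chebyshev's association inequality: a nondecreasing and a nonincreasing function of the same random variable have nonpositive covariance. The covariance is negative if one function is strictly monotone and the other is not almost surely constant.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The case $q=0$ is clear, since $T_{n,0}$ is a path. Let $0<q\le q'\le1$ and $\lambda'=-\log q'\le\lambda$. We prove $f^q_k\le f^{q'}_k$ by induction on $k$. There is equality for $k=-1$. Assume the inequality for $k$, fix $n$, and set $\phi(i)=f^{q'}_k(i)f^{q'}_k(n-i)$. By \eqref{eq:rec},
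\[
f^q_{k+1}(n+1)\le\sum_{i=0}^n\frac{q^i}{[n+1]_q}\phi(i).
\]
By Proposition~\ref{prop:LC} and Lemma~\ref{lem:conv}, $\phi(i)$ is a nonincreasing function of $|i-n/2|$. In particular, we may symmetrize the weights under $i\mapsto n-i$, after which they are proportional to $\cosh(\lambda(i-n/2))$. By \eqref{eq:cosh}, their density with respect to the symmetrized weights for $q'$ is a nondecreasing function of $|i-n/2|$. The association inequality gives
\[
\sum_{i=0}^n\frac{q^i}{[n+1]_q}\phi(i)\le\sum_{i=0}^n\frac{(q')^i}{[n+1]_{q'}}\phi(i)=f^{q'}_{k+1}(n+1).\qedhere
\]
\end{proof}

\section{Tail bounds from random binary search trees}\label{sec:tails}

From now on, $\delta=1/10$ and $\eta=\delta/24$. Note that $2\delta<1/c^*$.

\subsection{Trees of size at most $1/p$}

For $q=1$ the tails of the height are known to be exponential (see \cite{Zhang} for a general statement). We include a short derivation from log-concavity.

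\begin{lemma}\label{lem:small}
If $n\ge1$ and $np\le1$, then $\E[e^{\delta|h(T_{n,q})-a(n)|}]\le C$.
\end{lemma}

\begin{proof}
We start with $q=1$ and write $f_k=f^1_k$. By Theorem~\ref{thm:BST}, there is $x_0>0$ such that $\p(|h(T_{N,1})-a(N)|\ge x_0)\le1/2$ for all $N\ge1$. Since $f_k$ is log-concave and $f_k(0)=1$, the quantity $f_k(N)^{1/N}$ is nonincreasing in $N$. Fix an integer $k\ge0$ and let $x=k-a(n)$.

If $x\ge x_0$, take $N=\lfloor ne^{(x-x_0)/c^*}\rfloor\ge n$. By \eqref{eq:a}, $a(N)\le k-x_0$, so $f_k(N)\ge1/2$. Hence
\[
1-f_k(n)\le1-2^{-n/N}\le n/N\le Ce^{-x/c^*}.
\]
If $x\le-x_0$, take $N=\lceil ne^{(x+x_0)/c^*}\rceil\le n$. Then $a(N)\ge k+x_0$, so $f_k(N)\le1/2$. Since $x\ge-a(n)\ge-c^*\log n$,
\[
f_k(n)\le2^{-n/N}\le N/n\le e^{(x+x_0)/c^*}+1/n\le Ce^{x/c^*}.
\]
Together these bounds give $\E[e^{2\delta|h(T_{n,1})-a(n)|}]\le C$.

Now let $q$ be general. The case $n=1$ is trivial. If $n\ge2$, then $p\le1/2$, so $\lambda n\le2pn\le2$. By \eqref{eq:density}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:L2},
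\[
\E\big[e^{\delta|h(T_{n,q})-a(n)|}\big]\le\E\big[L_q(T_{n,1})^2\big]^{1/2}\,\E\big[e^{2\delta|h(T_{n,1})-a(n)|}\big]^{1/2}\le C.\qedhere
\]
\end{proof}

\subsection{An upper bound for all sizes}

\begin{lemma}\label{lem:all}
For all $q\in(0,1)$ and $s\ge0$, we have $\E[e^{\eta(h(T_{s,q})-a(1/p))}]\le Ce^{ps/2}$. If the size $G$ is chosen independently and $\p(G\ge g)\le q^g$ for all integers $g\ge0$, then $\E[e^{\eta(h(T_{G,q})-a(1/p))}]\le C$.
\end{lemma}

\begin{proof}
Let $u_s=\E[e^{\delta(h(T_{s,q})-a(1/p))}]$. By Lemma~\ref{lem:small} and \eqref{eq:a}, there is an absolute constant $C_1$ with $u_s\le C_1$ for $0\le s\le1/p$. For larger $s$ we have $q^s\le e^{-1}$, and so
\begin{equation}\label{eq:2p}
p\le\frac1{[s]_q}=\frac p{1-q^s}\le2p\qquad(s>1/p).
\end{equation}
We claim that $u_s\le C_1e^{12ps}$ for all $s$. For $s>1/p$, Proposition~\ref{prop:split} and induction give
\[
u_s\le e^\delta\sum_{i=0}^{s-1}\frac{q^i}{[s]_q}(u_i+u_{s-1-i})\le4e^\delta p\sum_{i=0}^{s-1}u_i\le4e^\delta p\,\frac{C_1e^{12ps}}{12p}\le C_1e^{12ps}.
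\]
By Jensen's inequality, the first expectation in the lemma is at most $u_s^{1/24}$, which proves the first bound. For the second, $\p(pG\ge x)\le e^{-x}$ for $x\ge0$, so $\E[e^{pG/2}]\le2$.
\end{proof}

\section{The rightmost path}\label{sec:spine}

In Sections~\ref{sec:construction} and~\ref{sec:left} we fix $q\in(0,1)$ and write $m=\lfloor1/p\rfloor$ and $\alpha=a(1/p)$. Note that $1/2\le pm\le1$.

\subsection{The coupling}\label{sec:construction}

Let $(\xi_k)_{k\ge1}$ be independent $\textsc{Uniform}([0,1])$ variables, and set
\[
I_k=\mathbf 1_{\{\xi_k\le1/[k]_q\}},\qquad J_k=\mathbf 1_{\{\xi_k\le p\}},\qquad R_n=I_1+\dots+I_n.
\]
Then $I_1=1$ and $I_k\ge J_k$. For each $k\ge1$, let $(A_{k,s})_{s\ge0}$ be a sequence of trees with $A_{k,s}\overset d=T_{s,q}$, coupled so that $h(A_{k,s})$ is nondecreasing in $s$. This is possible by the remark after Proposition~\ref{prop:LC}. We take these sequences independent of one another and of $(\xi_k)$.

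Let $T_0=\emptyset$. For $n\ge1$, let $\tau(n)=\max\{k\le n:I_k=1\}$, and let $T_n$ be the tree whose root has left subtree $A_{\tau(n),n-\tau(n)}$ and right subtree $T_{\tau(n)-1}$. Then $T_n$ is a function of the $\xi_k$ and $A_{k,s}$ with $k\le n$. Finally, let $G_k=\min\{g\ge0:I_{k+g+1}=1\}$. Since $I_j\ge J_j$ for all $j$, we have $\p(G_k\ge g)\le q^g$.

\begin{lemma}\label{lem:construction}
For all $n\ge1$ we have $T_n\overset d=T_{n,q}$, and
\begin{equation}\label{eq:height}
h(T_n)=\max_{k\le n:\,I_k=1}\Big\{R_n-R_k+1+h\big(A_{k,G_k\wedge(n-k)}\big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $1-1/[j]_q=q[j-1]_q/[j]_q$,
\[
\p(\tau(n)=k)=\frac1{[k]_q}\prod_{j=k+1}^n\frac{q[j-1]_q}{[j]_q}=\frac{q^{n-k}}{[n]_q}.
\]
The event $\{\tau(n)=k\}$ depends only on $\xi_k,\dots,\xi_n$. Hence this event, $A_{k,n-k}$ and $T_{k-1}$ are independent, and the first claim follows from Proposition~\ref{prop:split} by induction.

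Unfolding the recursion, the nodes of the rightmost path of $T_n$ correspond to the indices $k\le n$ with $I_k=1$. The node with index $k$ has depth $R_n-R_k$. Its left subtree is $A_{k,G_k}$ if $k<\tau(n)$, and $A_{k,n-k}$ if $k=\tau(n)$. As $h(\emptyset)=-1$, this gives \eqref{eq:height}.
\end{proof}

\subsection{Control of the left subtrees}\label{sec:left}

For $n\ge m$, let $Y_n=h(T_n)-(R_n-R_m)-\alpha$. For $k\ge1$, let
\[
X_k=R_m-R_k+1+h(A_{k,G_k})-\alpha\quad\text{if }I_k=1,\qquad X_k=-\infty\quad\text{if }I_k=0.
\]
By \eqref{eq:height}, the sequence $(Y_n)_{n\ge m}$ is nondecreasing, with limit $Y_\infty=\sup_kX_k$. Moreover,
\begin{equation}\label{eq:finished}
X_k\le Y_n\qquad\text{whenever }k<\tau(n).
\end{equation}

\begin{lemma}\label{lem:Y}
We have $\E[e^{\eta|Y_m|}]\le C$ and $\E[e^{\eta Y_\infty}]\le C$. For all $n\ge m$, $\p(Y_n\ne Y_\infty)\le Ce^{-cpn}$.
\end{lemma}

\begin{proof}
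Since $Y_m=h(T_m)-\alpha$ and $|\alpha-a(m)|\le c^*\log2$, the first bound follows from Lemma~\ref{lem:small}.

Let $k>m$. On $\{I_k=1\}$ we have $X_k=h(A_{k,G_k})-\alpha-(R_{k-1}-R_m)$. The variables $I_k$, $A_{k,G_k}$ and $R_{k-1}-R_m$ are independent, and the last is at least $J_{m+1}+\dots+J_{k-1}$. By \eqref{eq:2p} and Lemma~\ref{lem:all},
\[
\E[e^{\eta X_k}]\le Cp\,\big(1-(1-e^{-\eta})p\big)^{k-1-m}.
\]
Write $X^*_\ell=\sup_{k>\ell}X_k$. Summing over $k>\ell$ and using $pm\le1$, we get
\begin{equation}\label{eq:Xstar}
\E[e^{\eta X^*_\ell}]\le Ce^{-cp\ell}\qquad(\ell\ge m).
\end{equation}

Next let $\tau=\tau(m)$. Then $X_\tau=1+h(A_{\tau,G_\tau})-\alpha$ and $G_\tau\le m+G_m$. Conditioning on $(\xi_k)$ and applying Lemma~\ref{lem:all} gives $\E[e^{\eta X_\tau}]\le C\,\E[e^{p(m+G_m)/2}]\le C$. By \eqref{eq:finished}, $Y_\infty\le\max(Y_m,X_\tau,X^*_m)$, and the second bound follows.

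For the third bound we may assume that $n\ge2m$, as otherwise $pn\le2$. Let $\ell=\lfloor n/2\rfloor\ge m$. If $\tau(n)>\ell$ and $X^*_\ell\le Y_m$, then \eqref{eq:finished} shows that $X_k\le Y_n$ for every $k$, so $Y_\infty=Y_n$. Therefore
\[
\p(Y_n\ne Y_\infty)\le q^{n-\ell}+\E\big[e^{\eta(X^*_\ell-Y_m)/2}\big]\le e^{-pn/2}+\E\big[e^{\eta X^*_\ell}\big]^{1/2}\,\E\big[e^{\eta|Y_m|}\big]^{1/2},
\]
and \eqref{eq:Xstar} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spine}]
Property (i) holds by construction. For $n\ge m$,
\[
W_n=Y_n+\sum_{m<k\le n}(I_k-J_k)-B_m.
\]
The variables $I_k-J_k$ are independent and Bernoulli. For $k>m$ their means are $1/[k]_q-p=q^k/[k]_q\le2pq^k$. Hence $N_\ell=\sum_{k>\ell}(I_k-J_k)$ has mean at most $2q^\ell$ for $\ell\ge m$. A sum $S$ of independent Bernoulli variables satisfies $\E[e^S]\le e^{(e-1)\E[S]}$, so $\E[e^{N_m}]\le C$ and $\E[e^{B_m}]\le C$. Since
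\[
W^*\le|Y_m|+\max(Y_\infty,0)+N_m+B_m,
\]
Lemma~\ref{lem:Y} and H\"older's inequality give (ii) for any $c_0\le\eta/4$. Finally,
\[
\p(W_n\ne W_\ell)\le\p(Y_\ell\ne Y_\infty)+\E[N_\ell]\le Ce^{-cp\ell},
\]
which is (iii) once $c_0$ is small enough.
\end{proof}

\subsection{Mean, variance and higher cumulants}

\begin{prop}\label{prop:cumulants}
For all $j,n\ge1$ and $q\in[0,1]$ we have $|\varepsilon_j(n,q)|\le j!\,C^j$. If $q<1$ and $n\ge\ell\ge1/p$, then
\begin{equation}\label{eq:cauchy}
|\varepsilon_j(n,q)-\varepsilon_j(\ell,q)|\le j!\,C^je^{-cp\ell}.
\end{equation}
\end{prop}

\begin{proof}
If $q=0$, then $h(T_{n,q})=n-1$, $B_{n,q}=n$ and $a_{n,q}=0$, so both claims are clear. Let $q>0$. Set $r=\min(\delta,c_0/72)$ and, for complex $z$ with $|z|\le r$,
\[
\Gamma_n(z)=\frac{\E[e^{z(h(T_{n,q})-a_{n,q})}]}{(q+pe^z)^n}.
\]
On this disc $|q+pe^z|\ge1-2rp\ge e^{-4rp}$. So $\Gamma_n$ is analytic, and $\log\Gamma_n(z)=\sum_{j\ge1}\varepsilon_j(n,q)z^j/j!$ near $0$. If $np\le1$, Lemma~\ref{lem:small} gives $|\Gamma_n|\le C$.

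Now let $n\ge\ell\ge1/p$, so that $a_{n,q}=a_{\ell,q}=a(1/p)$. By Proposition~\ref{prop:spine}(i),
\[
\Gamma_\ell(z)=\frac{\E[e^{z(W_\ell+B_n)}]}{(q+pe^z)^n}.
\]
We also have $\E[e^{3rB_n}]\le e^{6rpn}$. Taking $n=\ell=\lceil1/p\rceil$, H\"older's inequality and (ii) give $|\Gamma_{\lceil1/p\rceil}|\le C$. For $\ell\le n\le2\ell$, H\"older's inequality with (ii) and (iii) gives
\[
|\Gamma_n(z)-\Gamma_\ell(z)|\le2e^{4rpn}\,\E\big[\mathbf 1_{\{W_n\ne W_\ell\}}e^{rW^*}e^{rB_n}\big]\le Ce^{6rpn-c_0p\ell/3}\le Ce^{-c_0p\ell/6}.
\]
We sum this estimate along $\ell,2\ell,4\ell,\dots$. Since $p\ell\ge1$, we obtain $|\Gamma_n-\Gamma_\ell|\le Ce^{-cp\ell}$ for all $n\ge\ell\ge1/p$. In particular, $|\Gamma_n|\le C$ on the disc for all $n$ and $q$.

As $\Gamma_n(0)=1$, the Schwarz lemma provides an absolute $r'>0$ such that $|\Gamma_n-1|\le1/2$ for $|z|\le r'$. On this smaller disc $|\log\Gamma_n|\le1$ and $|\log\Gamma_n-\log\Gamma_\ell|\le2|\Gamma_n-\Gamma_\ell|$. Both claims now follow from Cauchy's estimates.
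\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on the mean and variance are the cases $j=1,2$ of Proposition~\ref{prop:cumulants}. The tail bound is trivial for $q=0$. If $np\le1$, then $a_{n,q}=a(n)$ and $\E[e^{B_{n,q}}]\le e^{e-1}$, so by Lemma~\ref{lem:small} the bound holds for any coupling. If $q>0$ and $np>1$, it follows from Proposition~\ref{prop:spine}(ii) and Markov's inequality.
\end{proof}

\section{Limit laws}\label{sec:limits}

\subsection{The Gaussian regime}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Let $\nu=npq$. In proving the two inequalities we may assume that $\nu\ge4$. Then $\ell=\lfloor n/2\rfloor\ge1/p$ and $a_{n,q}=a(1/p)$. Use the coupling of Proposition~\ref{prop:spine}, and set
\[
W'=h(T_\ell)-B_\ell-\lfloor a_{n,q}\rfloor,\qquad B'=B_n-B_\ell.
\]
The variable $W'$ is integer-valued, $\E|W'|\le C$, and $B'$ is independent of $(W',B_\ell)$. By (iii), $H=W'+B_\ell+B'$ outside an event of probability at most $Ce^{-c_0p\ell}\le C/\nu$.

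For $|t|\le\pi$ we have $|q+pe^{it}|^2=1-4pq\sin^2(t/2)$, and so $|\E[e^{itB'}]|\le e^{-\nu t^2/\pi^2}$. Fourier inversion gives
\[
\max_k\p(B'=k)\le C/\sqrt\nu,\qquad\max_k|\p(B'=k+1)-\p(B'=k)|\le C/\nu.
\]
Binomial laws are unimodal, so the first maximum equals $\tv(B',B'+1)$. Conditioning on $(W',B_\ell)$ and shifting one unit at a time, we find
\[
\tv(W'+B_n,B_n)\le\frac{C\,\E|W'|}{\sqrt\nu},\qquad\max_k|\p(W'+B_n=k)-\p(B_n=k)|\le\frac{C\,\E|W'|}{\nu}.
\]
This proves both inequalities. The central limit theorem then follows from the one for binomial variables.

Conversely, suppose that $nq_n(1-q_n)$ is bounded along a subsequence. By Theorem~\ref{thm:main}, so is the variance of the height. The height is integer-valued, so by Chebyshev's inequality its law has an atom whose mass is bounded away from zero along this subsequence. Centring and scaling preserve the mass of this atom, which rules out any continuous limit law.
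\end{proof}

\subsection{The critical window}

We build random binary search trees from the variables $(U_v)$, following Devroye~\cite{Devroye}. Set $S_n(\varnothing)=n$. If $S_n(v)\ge1$, set
\[
S_n(v\overline0)=\lfloor S_n(v)U_v\rfloor,\qquad S_n(v\overline1)=S_n(v)-1-S_n(v\overline0),
\]
and otherwise set both to $0$. Then $\mathcal T_n=\{v:S_n(v)\ge1\}$ is distributed as $T_{n,1}$ and has subtree sizes $S_n(v)$. By induction, $nP_v-|v|\le S_n(v)\le nP_v$. Let $\F_K=\sigma(U_v:|v|<K)$. Given $\F_K$, the subtrees of $\mathcal T_n$ rooted at depth $K$ are independent random binary search trees of sizes $S_n(v)$.

Suppose that $n(1-q_n)\to\beta<\infty$, and let $b_n=-n\log q_n$, so that $b_n\to\beta$. Write $L_n=L_{q_n}(\mathcal T_n)$, and let $L_{n,K}$ be the product of the factors of $L_n$ in \eqref{eq:density} with $|v|<K$. Let $\Lambda_{\beta,K}=\prod_{|v|<K}w_{\beta P_v}(U_v)$.

\begin{lemma}\label{lem:Lambda}
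As $K\to\infty$, $\Lambda_{\beta,K}$ converges almost surely and in $L_2$ to a limit $\Lambda_\beta$ of mean $1$. The map $\beta\mapsto\Lambda_\beta$ is continuous in $L_1$, and
\begin{equation}\label{eq:LtoLambda}
\limsup_{n\to\infty}\E|L_n-\Lambda_{\beta,K}|\le e^{102\beta^2}(2/3)^{K/2}.
\end{equation}
\end{lemma}

\begin{proof}
Given $\F_K$, the ratio $L_n/L_{n,K}$ is a product of independent densities, one for each subtree at depth $K$. Hence $\E[L_n\mid\F_K]=L_{n,K}$, and Proposition~\ref{prop:L2} gives $\E[L_{n,K}^2]\le e^{102b_n^2}$. Let $Q_K=\sum_{|v|=K}P_v^2$, so that $Q_K\le1$ and $\E[Q_K]=(2/3)^K$. Applying Proposition~\ref{prop:L2} to each subtree,
\[
\E\big[(L_n/L_{n,K}-1)^2\bigm|\F_K\big]\le e^{102b_n^2Q_K}-1\le e^{102b_n^2}Q_K.
\]
Two applications of the Cauchy--Schwarz inequality now yield
\begin{equation}\label{eq:LnK}
\E|L_n-L_{n,K}|\le e^{51b_n^2}\,\E\big[L_{n,K}Q_K^{1/2}\big]\le e^{102b_n^2}(2/3)^{K/2}.
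\end{equation}

Each factor of $L_{n,K}$ lies between $e^{-b_n}$ and $e^{b_n}$. Since $S_n(v)/n\to P_v$, the factor at $v$ tends almost surely to $w_{\beta P_v}(U_v)$. Thus $L_{n,K}\to\Lambda_{\beta,K}$ almost surely and boundedly. This proves \eqref{eq:LtoLambda} and shows that $\E[\Lambda_{\beta,K}^2]\le e^{102\beta^2}$. Each $w_b$ is a probability density on $[0,1]$, so $(\Lambda_{\beta,K})_K$ is a martingale of mean $1$. Being bounded in $L_2$, it converges as claimed.

By Jensen's inequality, the right side of \eqref{eq:LnK} also bounds $\E|L_{n,K'}-L_{n,K}|$ for $K'>K$. Letting $n\to\infty$ and then $K'\to\infty$ gives $\E|\Lambda_\beta-\Lambda_{\beta,K}|\le e^{102\beta^2}(2/3)^{K/2}$. So $\beta\mapsto\Lambda_\beta$ is a locally uniform limit of the $L_1$-continuous maps $\beta\mapsto\Lambda_{\beta,K}$.
\end{proof}

With $C_*$ as in Theorem~\ref{thm:BST}, it follows that each $F_\beta$ is a continuous and strictly increasing distribution function, and that $F_\beta(x)$ is jointly continuous in $(\beta,x)$.

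\begin{proof}[Proof of Theorem~\ref{thm:window} (convergence)]
Fix $K$. For $|v|=K$, let $D^{(v)}$ be the copy of $D$ built from the variables $(U_{vu})_{u\in T_\infty}$. We split the sum defining $D$ according to the ancestor at depth $K$. The first sentence of Theorem~\ref{thm:BST} then gives $D=\sum_{|v|=K}e^{-V_v}D^{(v)}$ almost surely. Therefore
\[
M_K(x):=\E\big[\exp(-C_*De^{-\theta x})\bigm|\F_K\big]=\prod_{|v|=K}F_0(x-K-c^*\log P_v).
\]
On the other hand, almost surely, for $n$ large all the $S_n(v)$ with $|v|=K$ are positive. In that case $h(\mathcal T_n)\le k$ if and only if every subtree at depth $K$ has height at most $k-K$. We apply Theorem~\ref{thm:BST} to these $2^K$ conditionally independent subtrees. Since $a(S_n(v))=a(n)+c^*\log P_v+o(1)$ and $F_0$ is uniformly continuous,
\[
\sup_{k\in\Z}\big|\p(h(\mathcal T_n)\le k\mid\F_K)-M_K(k-a(n))\big|\longrightarrow0\qquad\text{almost surely.}
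\]
The variable $\Lambda_{\beta,K}$ is bounded and $\F_K$-measurable, so
\[
\sup_{k\in\Z}\Big|\E\big[\Lambda_{\beta,K}\mathbf 1_{\{h(\mathcal T_n)\le k\}}\big]-\E\big[\Lambda_{\beta,K}\exp(-C_*De^{-\theta(k-a(n))})\big]\Big|\longrightarrow0.
\]
By \eqref{eq:density}, $\p(h(T_{n,q_n})\le k)=\E[L_n\mathbf 1_{\{h(\mathcal T_n)\le k\}}]$. Hence
\[
\limsup_{n\to\infty}\,\sup_{k\in\Z}\big|\p(h(T_{n,q_n})\le k)-F_\beta(k-a(n))\big|\le\limsup_{n\to\infty}\E|L_n-\Lambda_{\beta,K}|+\E|\Lambda_{\beta,K}-\Lambda_\beta|.
\]
By Lemma~\ref{lem:Lambda}, the right side tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window} (strict monotonicity)]
Fix $x\in\R$. Since $a(n)\to\infty$ and $a(n+1)-a(n)\to0$, there are integers $k_n$ such that $k_n-a(n)\to x$ along a subsequence. Taking $q_n=1-\beta/n$ and passing to the limit in Theorem~\ref{thm:mono} shows that $F_\beta(x)$ is nonincreasing in $\beta$.

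We next pass to the limit in \eqref{eq:rec} along the same subsequence. For $u\in(0,1)$, the convergence just proved gives
\[
f^{q_n}_{k_n-1}(\lfloor nu\rfloor)\,f^{q_n}_{k_n-1}(n-1-\lfloor nu\rfloor)\longrightarrow\phi_\beta(u),
\]
where
\[
\phi_\beta(u)=F_{\beta u}(x-1-c^*\log u)\,F_{\beta(1-u)}\big(x-1-c^*\log(1-u)\big).
\]
By dominated convergence,
\begin{equation}\label{eq:limitrec}
F_\beta(x)=\int_0^1w_\beta(u)\phi_\beta(u)\,du.
\end{equation}
The function $\phi_\beta$ is continuous. By Proposition~\ref{prop:LC} and Lemma~\ref{lem:conv}, it is a nonincreasing function of $|u-1/2|$. It is not constant: by \eqref{eq:limitrec} the constant would be $F_\beta(x)$, whereas
\[
\limsup_{u\to0}\phi_\beta(u)\le F_\beta(x-1)<F_\beta(x).
\]

Let $\beta'>\beta$. By the first paragraph, $\phi_{\beta'}\le\phi_\beta$. The symmetrization of $w_b$ about $1/2$ is proportional to $\cosh(b(u-1/2))$. So \eqref{eq:cosh} and the strict form of the association inequality give
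\[
F_{\beta'}(x)\le\int_0^1w_{\beta'}(u)\phi_\beta(u)\,du<\int_0^1w_\beta(u)\phi_\beta(u)\,du=F_\beta(x).\qedhere
\]
\end{proof}

\subsection{The terms of constant order}

\begin{proof}[Proof of Theorem~\ref{thm:cumulants}]
The uniform bound is part of Proposition~\ref{prop:cumulants}. For each $n$ the function $\varepsilon_j(n,\cdot)$ is continuous. By \eqref{eq:cauchy}, these functions converge uniformly on compact subsets of $[0,1)$. Calling the limit $\gamma_j$ settles the case $q_n\to q<1$.

Suppose that $n(1-q_n)\to\beta<\infty$. Then $a(n)=a_{n,q_n}+c^*\log(\beta\vee1)+o(1)$. Let $\zeta$ have the distribution function $x\mapsto F_\beta(x-c^*\log(\beta\vee1))$, and let $Z_y=\lceil\zeta+y\rceil-y$, which is $1$-periodic in $y$. Along any subsequence on which $a_{n,q_n}\to y$ modulo $1$, Theorem~\ref{thm:window} gives
\[
h(T_{n,q_n})-a_{n,q_n}\overset d\longrightarrow Z_y.
\]
By Theorem~\ref{thm:main}, the left side has uniformly exponential tails. So its cumulants converge, and $\zeta$ has all moments. Also $\kappa_j(B_{n,q_n})\to\beta$. The claim therefore holds with $\omega_{j,\beta}(y)=\kappa_j(Z_y)-\beta$. This function is continuous by dominated convergence, since $\zeta$ has no atoms and $|Z_y-\zeta|\le1$.

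It remains to treat $\beta=\infty$. Fix $1\le b<b'<\infty$ and $y\in\R$. Apply \eqref{eq:cauchy} with $\ell=\lceil b/p\rceil$ and $n=\lceil b'/p\rceil$, and let $q\to1$ through values for which $a(1/p)\equiv y$ modulo $1$. This gives
\[
|\omega_{j,b}(y)-\omega_{j,b'}(y)|\le j!\,C^je^{-cb}.
\]
So $\omega_{j,b}$ converges uniformly, as $b\to\infty$, to a continuous $1$-periodic function $\omega_{j,\infty}$. If $q_n\to1$ and $n(1-q_n)\to\infty$, then \eqref{eq:cauchy} with $\ell=\lceil b/(1-q_n)\rceil$ gives
\[
\limsup_{n\to\infty}\big|\varepsilon_j(n,q_n)-\omega_{j,\infty}(a_{n,q_n})\big|\le2\,j!\,C^je^{-cb}.
\]
Letting $b\to\infty$ completes the proof.
\end{proof}

\subsection{Trees of geometric size}

\begin{proof}[Proof of Corollary~\ref{cor:left}]
Lemma~\ref{lem:all} gives $\E[e^{\eta(h(T_{G,q})-\alpha)}]\le C$. For the other tail, let $m=\lfloor1/p\rfloor$ and $s'=(s\vee1)\wedge m$. The variable $h(T_{s,q})$ stochastically dominates $h(T_{s',q})-1$. By Lemma~\ref{lem:small} and \eqref{eq:a},
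\[
\E\big[e^{\eta(\alpha-h(T_{s,q}))}\big]\le C(ps')^{-\eta c^*}\le C(ps')^{-1/2}.
\]
Since $\p(G=s)\le p$ and $1/2\le pm\le1$, averaging over $G$ gives
\[
\E\big[e^{\eta(\alpha-h(T_{G,q}))}\big]\le C+C\sqrt p\sum_{s=0}^m(s\vee1)^{-1/2}\le C.
\]

For the second claim, write $G=\lfloor\mathcal E/\lambda\rfloor$ with $\mathcal E$ exponential of mean $1$. Given $\mathcal E=\beta>0$, as $q\to1$ we have $pG\to\beta$ and $a(G)=\alpha+c^*\log\beta+o(1)$. The claim follows from Theorem~\ref{thm:window}, the uniform continuity of $F_\beta$, and dominated convergence.
\end{proof}

\section{Further questions}

\begin{itemize}
\item We have not shown that any of the functions $\omega_{j,\beta}$ is nonconstant. The corresponding question for $q=1$ is discussed in~\cite{Corre}. We also have no closed form for $\gamma_j$.
\item Theorem~\ref{thm:window} comes without a rate, because Theorem~\ref{thm:BST} has none. What is the true speed of convergence?
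\item We made no attempt to optimize the exponent $c$ in Theorem~\ref{thm:main} and Corollary~\ref{cor:left}. For $T_{G,q}$, an unusually large height can come from a long branch or from a large value of $G$, and it would be interesting to know which effect dominates.
\item Which other parameters of Mallows trees are monotone in $q$? The total path length is a natural candidate, but its distribution function does not satisfy a product recursion like \eqref{eq:rec}.
\end{itemize}

\appendix

\section{The second moment of the density}\label{app:L2}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
We may assume that $q<1$. Let $\chi_n=\E[L_q(T_{n,1})^2]$, so that $\chi_0=1$. Fix $n\ge1$, and set $b=\lambda n$ and $\rho_i=nq^i/[n]_q$ for $0\le i\le n-1$. Splitting at the root gives
\[
\chi_n=\frac1n\sum_{i=0}^{n-1}\rho_i^2\,\chi_i\,\chi_{n-1-i}.
\]
We have $n^2-i^2-(n-1-i)^2=2(i+1)(n-i)-1\ge(i+1)(n-i)$. By induction, it is therefore enough to prove that
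\[
\Sigma:=\frac1n\sum_{i=0}^{n-1}\rho_i^2e^{-x_i}\le1,\qquad\text{where }x_i=102\lambda^2(i+1)(n-i).
\]
The numbers $\rho_i$ are decreasing and have average $1$. Since $p\le\lambda$,
\[
\rho_0=\frac{np}{1-q^n}\le\frac b{1-e^{-b}}\le1+b,\qquad\rho_0-\rho_{n-1}=np\,\frac{1-q^{n-1}}{1-q^n}\le b.
\]

\emph{First case: $102b^2\ge16$.} We have $(i+1)(n-i)\ge\frac n2\min(i+1,n-i)$, so
\[
\Sigma\le\frac{2(1+b)^2}{n}\sum_{j\ge1}e^{-51\lambda^2nj}\le\frac{4(1+b)^2}{102b^2}.
\]
This is at most $16/(102b^2)\le1$ if $b\le1$, and at most $16/102$ if $b\ge1$.

\emph{Second case: $102b^2<16$.} Now $b<1/2$. The $\rho_i$ lie in an interval of length $b$ and have average $1$, so $\rho_i\ge1/2$ and $\frac1n\sum_i\rho_i^2\le1+b^2/4$. Also $x_i\le102b^2<16$, so $1-e^{-x_i}\ge x_i/(1+x_i)\ge x_i/17$. Finally,
\[
\frac1n\sum_{i=0}^{n-1}x_i=102\lambda^2\,\frac{(n+1)(n+2)}6\ge17b^2.
\]
Combining these estimates,
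\[
\Sigma=\frac1n\sum_{i=0}^{n-1}\rho_i^2-\frac1n\sum_{i=0}^{n-1}\rho_i^2(1-e^{-x_i})\le1+\frac{b^2}4-\frac14\cdot\frac{17b^2}{17}=1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} L.~Addario-Berry and B.~Corsini, \emph{The height of Mallows trees}, Ann. Probab. 49 (2021), 2220--2271. arXiv:2007.13728.

\bibitem{Aidekon} E.~A\"id\'ekon, \emph{Convergence in law of the minimum of a branching random walk}, Ann. Probab. 41 (2013), 1362--1426.

\bibitem{CR} B.~Chauvin and A.~Rouault, \emph{Connecting Yule process, bisection and binary search tree via martingales}, J. Iran. Stat. Soc. 3 (2004). arXiv:math/0410318.

\bibitem{Corre} P.-A.~Corre, \emph{Oscillations in the height of the Yule tree and application to the binary search tree}, Random Structures Algorithms 51 (2017). arXiv:1411.4270.

\bibitem{CorsiniRB} B.~Corsini, \emph{The height of record-biased trees}, arXiv:2112.05732.

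\bibitem{Corsini} B.~Corsini, \emph{Limits of Mallows trees}, arXiv:2312.13817.

\bibitem{CDF} B.~Corsini, V.~Dubach and V.~F\'eray, \emph{Binary search trees of permuton samples}, arXiv:2403.03151.

\bibitem{Devroye} L.~Devroye, \emph{A note on the height of binary search trees}, J. ACM 33 (1986), 489--498.

\bibitem{Drmota} M.~Drmota, \emph{An analytic approach to the height of binary search trees II}, J. ACM 50 (2003), 333--374.

\bibitem{DP} M.~Drmota and H.~Prodinger, \emph{The height of $q$-binary search trees}, Discrete Math. Theor. Comput. Sci. 5 (2002), 97--108.

\bibitem{EGW} S.~N.~Evans, R.~Gr\"ubel and A.~Wakolbinger, \emph{Trickle-down processes and their boundaries}, Electron. J. Probab. 17 (2012), no.~1.

\bibitem{FMN} V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}, Springer, 2016.

\bibitem{Karlin} S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

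\bibitem{Mallows} C.~L.~Mallows, \emph{Non-null ranking models. I}, Biometrika 44 (1957), 114--130.

\bibitem{Reed} B.~Reed, \emph{The height of a random binary search tree}, J. ACM 50 (2003), 306--332.

\bibitem{Zhang} S.~Zhang, \emph{Height and diameter of split trees with an application to Plancherel trees}, arXiv:2604.25877.

\end{thebibliography}

\end{document}
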